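\documentclass[a4paper,10pt]{amsart}
\usepackage[a4paper,text={6.2in,9.5in},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\CHW}{\widetilde{\mathrm{CH}}{}}
\newcommand{\HW}{\mathrm{HW}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\KM}{\mathrm{K}^{\mathrm M}}
\newcommand{\KMW}{\mathrm{K}^{\mathrm{MW}}}
\newcommand{\Km}{\mathrm{k}^{\mathrm M}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\PP}{\mathbb P}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
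\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\sH}{\mathsf H}
\newcommand{\sB}{\mathsf B}
\newcommand{\h}{\mathsf h}
\newcommand{\E}{\mathrm E}
\newcommand{\T}{\mathrm T}
\newcommand{\rU}{\mathrm U}
\newcommand{\rV}{\mathrm V}
\newcommand{\rP}{\mathrm P}
\newcommand{\rC}{\mathrm C}
\newcommand{\tZ}{\widetilde Z}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[subsubsection]{Definition}

\title[Chow-Witt rings with $2$-torsion]{Chow-Witt rings in the presence of $2$-torsion\\ and moduli stacks of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a structure theorem for Chow-Witt rings of quotient stacks whose Chow rings have $2$-torsion. We use it to present the full Chow-Witt ring of the moduli stack of stable curves of genus two by generators and relations, in all twists and over every perfect field of characteristic different from $2$, $3$ and $5$. It also expresses the Chow-Witt ring of the stack of hyperelliptic curves of any even genus in terms of Witt cohomology.
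\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
The integral Chow ring of a moduli stack of curves is torsion in all large degrees, and this torsion reflects the automorphisms of the curves. The first cases to be understood were $\Mbar_{1,1}$ and $\mathcal M_2$ \cite{EG}, followed by $\Mbar_2$ (\cite{Lar}, \cite{DV}).

Chow-Witt groups (\cite{BM}, \cite{Fa2}) refine Chow groups by allowing quadratic forms as multiplicities. Di Lorenzo and Mantovani \cite{DM} defined them for quotient stacks, computed the Chow-Witt rings of $\Mbar_{1,1}$ and $\mathcal M_{1,1}$, and proposed the study of these rings for other moduli stacks of curves. Since then $\Mbar_{0,n}$ has been treated in \cite{Hen} and \cite{LP}, and the untwisted ring of $\Mbar_{1,2}$ in characteristic zero in \cite{Yan}. We know of no published computation in genus at least two.

The usual tool is the theorem of Hornbostel and Wendt \cite[Proposition 2.11]{HW}, which writes the Chow-Witt ring as a fiber product of Chow groups and $\I^*$-cohomology when the former have no $2$-torsion. Its conclusion already fails for $\Mbar_{1,1}$: both sides of the relation $\mathrm{VT}=12\mathrm{HT}^2$ of \cite{DM} are non-zero, yet they vanish in both factors. Our first result is a replacement that sees such classes. Its input is the module $M$ of relations of the Chow ring, together with a Steenrod square on $M/2$.

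\begin{thmA}
Let $G$ be a split torus, or the product of one with $\GL_2$. Let $X$ be a smooth quotient stack by $G$ such that $\CH^*(BG)\to\CH^*(X)$ is onto. There are rings $\sB\to\overline\sB$, given by explicit formulas in terms of $M$, and a surjective ring homomorphism
\[\CHW^*(X,\bullet)\longrightarrow \sB\times_{\overline\sB}H^*(X,\W(\bullet))\]
whose kernel is an explicit subquotient of $M/2$. The kernel is zero for the stack $\mathcal H_g$ of smooth hyperelliptic curves of any even genus $g$, in characteristic $0$ or $>2g+2$.
\end{thmA}

The precise statements are Theorems \ref{thm:structure} and \ref{thm:Hg}. We do not compute the Witt cohomology of $\mathcal H_g$.

For $\Mbar_2$ the kernel is not zero. We determine it, together with the products that land in it. Let $\cE$ be the Hodge bundle, with Chern classes $\lambda,\lambda_2$, and let $\delta$ be the class of the divisor $\Delta_1$ of curves with a separating node. Set
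\[\mu=\lambda+\delta,\quad \delta_0=10\lambda-2\delta,\quad \rho=12(\lambda^2-2\lambda_2)-\delta\mu,\quad \kappa=\mu\lambda_2(\delta_0+\delta).\]
Larson's theorem \cite[Theorem 1.1]{Lar} can be written as
\begin{equation}\label{eq:larson}
\CH^*(\Mbar_2)=\ZZ[\lambda,\lambda_2,\delta]/\mathfrak a,\qquad \mathfrak a=(2\delta\mu,\ \delta^2\mu,\ 2\rho,\ 2\lambda_2\delta_0).
\end{equation}
The twists are $L\in\{0,\lambda,\delta,\mu\}$. The pair $(\cE,\delta)$ makes the Chow-Witt ring an algebra over the known ring $R=\CHW^*(B\GL_2\times B\Gm,\bullet)$, recalled in \ref{sub:BG}. Over $\GW(k)$, the ring $R$ is generated by the Euler classes $\E$ of $\cE$ and $\T_L$ of $L$, and by the hyperbolic classes $\h_L(s)$ of polynomials $s$. Let $\Phi\subset\W(k)$ be the ideal of elements killed by $8$.

\begin{thmB}
Let $k$ be a perfect field of characteristic different from $2$, $3$ and $5$. As a $\langle-1\rangle$-graded commutative $R$-algebra, $\CHW^*(\Mbar_2,\bullet)$ has the generators
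\[\begin{array}{ccccccc}
\toprule
\mathrm A&\rU&\rV_0&\rV_1&\rP_0&\rP_1&\rC_\phi\ (\phi\in\Phi)\\
\midrule
\text{degree}&(1,0)&(1,0)&(1,\delta)&(2,\lambda)&(2,\mu)&(3,0)\\
\tau_{\mathrm A}&\delta\mu&\rho&\delta\mu&\delta\rho&0&\rk(\phi)\kappa\\
\bottomrule
\end{array}\]
and the following complete set of relations, where the twist of $\h$ is fixed by homogeneity.
\begin{enumerate}
\item[(R1)] $\h_L(s)=0$ for $s\in\mathfrak a$.
\item[(R2)] $\mathrm A\,\h_L(1)=0$ and $\mathrm A\T_L=\h(\tau_{\mathrm A})$ for all generators $\mathrm A$ and all four $L$, with $\T_0=0$.
\item[(R3)] $\E\rV_0=\h(\lambda_2\delta_0)$, $\ \E\rV_1=\T_\delta^2\T_\mu$, $\ \E\rP_0=\h(\delta\lambda_2\delta_0)$, $\ \E\rP_1=\h_\delta(\kappa)$.
\item[(R4)] $12(1-\langle-1\rangle)\E^2=\h_0(\kappa)$.
\item[(R5)] $\rV_0\rP_0=\rV_1\rP_1=24\E\rU$. All other products of two generators are zero, except for the $\rU\rC_\phi$.
\item[(R6)] The map $\phi\mapsto\rC_\phi$ is $\GW(k)$-linear.
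\end{enumerate}
\end{thmB}

The classes $\rV_0$ and $\rV_1$ are the two boundary divisors, weighted by the trace form of the branches at the node. The class $\rU$ is $\Delta_1$ weighted by the Hessian form of the node, and $\rP_0$ is a pencil of elliptic tails. The classes $\rP_1$ and $\rC_\phi$ arise from the removal of the curves with two cusps.

Unlike in genus one, the shape of the answer depends on the arithmetic of $k$. The class $\h_0(\kappa)$ vanishes exactly when $-1$ is a sum of four squares (Proposition \ref{prop:kernel}). Over $\mathbb Q$ the ring is not a finitely generated $\GW(\mathbb Q)$-algebra (Corollary \ref{cor:fg}).

\subsection*{Outline of the paper}
In Section \ref{sec:general} we prove the structure theorem. It keeps track of the first two layers of the filtration by powers of the fundamental ideal, an idea that goes back to Pardon's spectral sequence (see \cite{Tot}, \cite{AF}).

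In Section \ref{sec:first} we apply it to elliptic and hyperelliptic curves.

In Section \ref{sec:geometry} we replace $\Mbar_2$ by an open substack of a stack of double covers of conics. This is a variant of the approach of Di Lorenzo and Vistoli \cite{DV}.

In Section \ref{sec:witt} we compute the Witt cohomology needed as input.

In Section \ref{sec:ring} we determine the module of relations of $\Mbar_2$ and prove Theorem B. We end by extending the relation $\mathrm{VT}=12\mathrm{HT}^2$ to every genus.

\subsection*{Conventions and notation}
The field $k$ is perfect of characteristic $\neq2$, and we write $W=\W(k)$. The cohomology of a quotient stack is computed on scheme approximations, and we freely use the properties in \cite[Section 1]{DM} and \cite{Fa2}. We set $\Ch=\CH/2$ and
\[\CHW^n(X,L)=H^n(X,\KMW_n(L)),\qquad \HW^n(X,L)=H^n(X,\W(L)).\]
Elements of these groups have \emph{degree} $(n,L)$, and omitted indices are summed over. Line bundles are written additively and identified with their first Chern classes. We write $\rk$ for the map $\CHW\to\CH$, and a bar for reduction to mod $2$ Milnor K-theory.

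\section{Chow-Witt rings and modules of relations}\label{sec:general}

\subsection{Some useful facts}
\subsubsection{}\label{sub:facts}
Morel's cartesian square \cite{Mor} gives exact sequences of sheaves
\begin{gather*}
0\to\I^{n+1}(L)\to\KMW_n(L)\to\KM_n\to0,\qquad 0\to2\KM_n\to\KMW_n(L)\to\I^n(L)\to0,\\
0\to\I^{n+1}(L)\to\I^n(L)\to\Km_n\to0.
\end{gather*}
The Gersten complexes show that $2\colon\KM_n\to2\KM_n$ is bijective on $H^n$ and onto on $H^{n-1}$. So the second sequence defines $\h_L\colon\CH^n(X)\to\CHW^n(X,L)$, with $\rk\h_L(s)=2s$ and $\alpha\,\h(s)=\h(\rk(\alpha)s)$. The inclusion $2\KM_n\subset\KM_n$ has a connecting map
\[\tau\colon H^{n-1}(X,\Km_n)\to\CH^n(X)[2],\]
which is $\CH^*(X)$-linear and commutes with push-forwards.

Let $\beta_L$ be the connecting map of the third sequence. That of the first is then $y\mapsto\beta_L(\bar y)$. The reduction $\Sq_L$ of $\beta_L$ has square zero, satisfies the Leibniz rule and commutes with twisted push-forwards. We have $\Sq_L=\Sq+c_1(L)$, and $\Sq$ is the Steenrod square on $\Ch^*$ \cite{AF}. The image of $\T_L$ in $H^1(X,\I(L))$ is $\beta_L(1)$ \cite{Fa1}.

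\subsubsection{}\label{sub:rank}
Call a Chow class \emph{$L$-closed} or \emph{$L$-exact} if its reduction lies in the kernel or the image of $\Sq_L$. Let $\sH(\CH)$ denote closed classes modulo exact ones, in all twists. The sheaves $\Km_n$ and $2\KM_n$ have no cohomology above degree $n$. Hence $\CHW^n(X,L)\to\HW^n(X,L)$ is onto, and its kernel $\mathfrak n(X)$ is an extension of $\beta_L(\Ch^{n-1})$ by $\h_L(\CH^n)$. In particular, the ranks of the lifts of a class $\omega\in\HW(X)$ fill exactly one class $\rk\omega\in\sH(\CH)$.

\begin{lemma}\label{lem:product}
If $\alpha\in\CHW^n(X,L)$ is the image of $\alpha'\in H^n(X,\I^{n+1}(L))$, then $\alpha\,\T_{L'}=\h_{L+L'}(\tau\bar\alpha')$ for every line bundle $L'$.
\end{lemma}
\begin{proof}
The ring $\KMW_*$ acts on its ideal $\I^{*+1}$ through $\I^*$. So $\alpha\T_{L'}$ is the image of $\alpha'\beta_{L'}(1)=\pm\beta_{L+L'}(\bar\alpha')$. The sequence
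\[0\to\I^{n+2}(L+L')\oplus2\KM_{n+1}\to\KMW_{n+1}(L+L')\to\Km_{n+1}\to0\]
has connecting map $(\beta_{L+L'},\tau)$. Thus the image of $\beta_{L+L'}(\bar\alpha')$ is $-\h(\tau\bar\alpha')$, which is $2$-torsion.
\end{proof}

\subsubsection{}\label{sub:BG}
Call a smooth quotient stack $Y$ \emph{split} if $S=\CH^*(Y)$ has no $2$-torsion and $\rk\colon\HW(Y)\to\sH(S)$ is onto. Then $\beta_L$ kills all $L$-closed classes, so $\rk$ is injective on $\mathfrak n(Y)$. A Chow-Witt class is therefore determined by its rank and its Witt class. For $L$-exact $s$, we write $[s]_L$ for the element of $\mathfrak n(Y)$ of rank $s$. For instance, $[2s]_L=\h_L(s)$.

We need two known computations.
\begin{enumerate}
\item For a projective bundle $p\colon\PP\to Y$ of even relative dimension $r$, the maps $p^*\colon\HW^n(Y,L)\to\HW^n(\PP,L)$ and $p_*\colon\HW^{n+r}(\PP,L+\omega_p)\to\HW^n(Y,L)$ are bijective \cite{Fa1}. In particular $\HW(B\Gm^r)=W$, in degree $(0,0)$.
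\item $\HW(B\GL_2)=W[e]$, where $e$ is the Euler class, of degree $(2,\lambda)$ \cite{Wen}.
\end{enumerate}
On $S=\ZZ[\lambda,\lambda_2,\delta]$ we have $\Sq\lambda=\lambda^2$, $\Sq\delta=\delta^2$ and $\Sq\lambda_2=\lambda\lambda_2$. Hence $\sH(S)=\FF[\lambda_2]$, with $\lambda_2$ in twist $\lambda$. So $B\GL_2\times B\Gm$ is split, and likewise for the other groups in Theorem A. Each monomial of $S$ is the rank of a monomial in $\E,\T_\lambda,\T_\delta$. By the Leibniz rule, $R$ is thus generated over $\GW(k)$ by $\E$, the $\T_L$ and the $\h_L(1)$.

\subsection{The structure theorem}
\subsubsection{}\label{sub:M}
Let $j\colon X\to Y$ be a representable morphism of smooth quotient stacks, with $Y$ split and $j^*\colon S\to\CH^*(X)$ onto. We compute cohomology with Godement cochains, which are exact in the sheaf, functorial and multiplicative. Relative cochains are pairs $(\xi,\eta)$ of cochains on $Y$ and $X$, with differential $(D\xi,j^*\xi-D\eta)$. We write $\partial\colon H^{n-1}(X)\to H^n(Y,X)$ for the boundary map. The \emph{module of relations} is
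\[M=\bigoplus_n H^n(Y,X;\KM_n)\xrightarrow{\ d\ }S .\]
The image of $d$ is $\ker j^*$. Since $j^*$ is onto, the relative cohomology of $\KM_n$, $2\KM_n$ and $\Km_n$ vanishes above degree $n$. Moreover $M^n\to H^n(Y,X;2\KM_n)$ is onto by the four lemma. Hence $H^n(Y,X;\Km_n)=M^n/2$, and \ref{sub:rank} holds for the relative groups, with $M$ in place of $\CH$.

\begin{lemma}\label{lem:tau}
Let $y\in H^{n-1}(X,\Km_n)$ and $s\in S^n$. Then $\tau y=j^*s$ if and only if $\partial y=\bar m$ for some $m\in M^n$ with $dm=2s$.
\end{lemma}
\begin{proof}
Suppose that $\tau y=j^*s$, and represent $s$ by a cocycle $\xi$. Then $y$ lifts to an integral cochain $\eta$ with $D\eta=2j^*\xi$, and we take $m=(2\xi,\eta)$. For the converse, changing $m$ by an element of $2M$ does not change $j^*(dm/2)$.
\end{proof}

\begin{defin}
We set
\[\sB^n_L=\frac{\{(s,m)\in S^n\times M^{n+1}/2\ :\ \Sq_L\bar s=dm,\ \Sq_Lm=0\}}{\{(dm,\Sq_L\bar m)\ :\ m\in M^n\}},\]
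with product $(s,m)(s',m')=(ss',sm'+s'm)$. We let $\overline\sB$ be the quotient of $\sB$ by the classes $(s,0)$ with $s$ exact.
\end{defin}

The product is well defined because $dm\cdot m'$ and $m\cdot dm'$ both equal the relative cup product of $m$ and $m'$. The ring $\overline\sB$ is the $\Sq$-cohomology of the cone of $M/2\to S/2$.

\begin{thm}\label{thm:structure}
In the setting of \ref{sub:M} the following hold.
\begin{enumerate}
\item There is a ring homomorphism $\theta\colon\CHW(X)\to\sB$. It sends $j^*\xi$ to $(\rk\xi,0)$, and the image of $\alpha'\in H^n(X,\I^{n+1}(L))$ to $(0,\partial\bar\alpha')$.
\item The induced map $\CHW(X)\to\sB\times_{\overline\sB}\HW(X)$ is onto. Its kernel $\mathfrak k$ consists of the classes $j^*[dm]_L$, where $m\in M$ is $L$-closed and $dm$ is $L$-exact.
\item Such a class is zero if and only if $m=m'+\rk\partial\omega$ in $\sH(M)$, for some $L$-closed $m'\in\ker d$ and some $\omega\in\HW(X,L)$.
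\item If $\theta(\alpha)=(0,\bar m)$, then $\alpha$ is the image of some $\alpha'$ with $\partial\bar\alpha'=\bar m$, and $\alpha\T_{L'}=\h(dm/2)$ for all $L'$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Represent a class by a cocycle $\alpha$. After changing $\alpha$ by a coboundary, there is a $\KMW_n(L)$-cochain $\xi$ on $Y$ such that $\rk\xi$ is a cocycle and $j^*\rk\xi=\rk\alpha$. Then
\[c(\xi,\alpha)=(D\xi,\ j^*\xi-\alpha)\]
is a relative cocycle with values in $\I^{n+1}(L)$. Let $m\in M^{n+1}/2$ be the class of its reduction, and let $s$ be the class of $\rk\xi$. We have $\Sq_L\bar s=dm$ by the definition of $\Sq_L$, and $\Sq_Lm=0$ because $m$ lifts to $\I^{n+1}(L)$. Put $\theta(\alpha)=(s,m)$.

The construction is additive in $(\xi,\alpha)$. If $\alpha=D\eta$, then $(\rk\xi,\rk\eta)$ defines a class $m_0\in M^n$, and $c(\xi,\alpha)$ is the differential of $(\xi,\eta)$. So $(s,m)=(dm_0,\Sq_L\bar m_0)$, and $\theta$ is well defined. Next,
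\[c(\xi\xi',\alpha\alpha')=c(\xi,\alpha)\,\xi'+\big((-1)^n\xi D\xi',\ \alpha(j^*\xi'-\alpha')\big).\]
After reduction we may replace the last factor $\alpha$ by $j^*\xi$, so $\theta$ is multiplicative. The two formulas follow by taking $\alpha=j^*\xi$ and $\xi=0$ respectively. For later use, note that $c(\xi,\alpha)$ is cohomologous to $(0,-\alpha)$ in relative Witt cohomology, so that
\begin{equation}\label{eq:second}
m=\rk\partial\omega\ \text{ in }\sH(M),\quad\text{where $\omega$ is the Witt class of $\alpha$.}
\end{equation}

(2) By \ref{sub:rank} we have $\mathfrak n(X)=j^*\mathfrak n(Y)$. Hence $\theta$ maps $\mathfrak n(X)$ onto the kernel of $\sB\to\overline\sB$. This defines $\HW(X)\to\overline\sB$ and proves surjectivity. Finally, $\theta(j^*[s]_L)=0$ means that $s=dm$ with $m$ $L$-closed.

(3) The class vanishes if and only if $[dm]_L$ lifts to a relative Chow-Witt class. As $Y$ is split, a relative class is such a lift exactly when its Witt class has the form $\partial\omega$ and its rank lies in $m+\ker d$. Now apply \ref{sub:rank} to the relative groups.

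(4) We have $\rk\alpha=0$, so $\alpha$ is the image of some $\alpha'$. By (1), $\partial\bar\alpha'=\bar m+\Sq_L\partial\bar y$ with $y\in H^{n-1}(X,\KM_n)$. Replace $\alpha'$ by $\alpha'+\beta_L(\bar y)$ and apply Lemmas \ref{lem:product} and \ref{lem:tau}.
\end{proof}

\section{Elliptic and hyperelliptic curves}\label{sec:first}

\subsection{Elliptic curves}\label{sub:ell}
The stack $\Mbar_{1,1}$ is the complement of the zero section in $4\lambda\oplus6\lambda$ over $B\Gm$. So $M$ is free on the Thom class $a$, with $da=24\lambda^2$ and $\Sq a=0$. Similarly $\HW(\Mbar_{1,1})=W\oplus Wv$, where $\partial v$ is the Thom class. Since $\sH(M)=\FF\,a$, we get $\mathfrak k=0$. The lift $\rV$ of $v$ with $\theta(\rV)=(0,a)$ satisfies $\rV\T_\lambda=\h(12\lambda^2)$, which is the relation of \cite{DM}. The same argument with $da=2n\lambda$ applies to $B\mu_{2n}$.

\subsection{Hyperelliptic curves}
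Let $g\geq2$ be even and $n=2g+2$. By \cite{AV}, $\mathcal H_g$ is the complement of the discriminant in $\Sym^n\cE(-g\lambda)$ over $B\GL_2$, where $\cE$ is the universal bundle. Let $\ell$ be the tautological quotient on $\PP(\cE)$ and $\ell'=\lambda-\ell$. Put $M'=\ZZ[\ell,\ell']$ with its usual Steenrod square, and
\[dm=\int_{\PP(\cE)}m\,(n\ell-g\lambda)\big((n-2)\ell-(g-1)\lambda\big).\]
Then $dM'$ is the ideal of relations of $\CH^*(\mathcal H_g)$ \cite{EF}. Define $\sB'\to\overline\sB{}'$ from $M'$ by the formulas above.

\begin{thm}\label{thm:Hg}
If the characteristic is $0$ or $>n$, then $\mathfrak k=0$ and $\CHW(\mathcal H_g)\simeq\sB'\times_{\overline\sB{}'}\HW(\mathcal H_g)$.
\end{thm}
\begin{proof}
Let $D_r$ be the locus of forms divisible by the square of a form of degree $r$. It is the image of a vector bundle $\widetilde D_r$ over $\PP(\Sym^r\cE)$. We have $M=\CH_*(D_1)$ and $M'=\CH_*(\widetilde D_1)$.

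Outside $D_2$, the map $\widetilde D_1\to D_1$ is bijective with trivial residue extensions. The preimage of $D_1\smallsetminus D_2$ contains the form $x_1^2(x_0^{2g}+x_1^{2g})$, which is fixed by the diagonal matrices with entries $\pm1$. Since $M'/2$ injects into the mod $2$ Chow ring of this group, cycles over $D_2$ vanish in $M'/2$. Thus $M/2=M'/2\oplus M''$, where $M''$ is the image of $\Ch_*(D_2)$. Both summands are stable under $\Sq$. On $M'/2$ it is the usual square, as the relative canonical class of $\widetilde D_1$ is even.

We claim that $d\,\CH_*(D_2)\subset2\,dM'$. This can be checked at the prime $2$. The $\widetilde D_r$ with $r\ge2$ form an envelope of $D_2$. The $S$-module $\CH_*(\widetilde D_r)$ is generated by the push-forwards of $\ell_1\cdots\ell_i$ from $\PP(\cE)^r$, divided by $(r-i)!$, for $0\le i\le r$ \cite[Section 4]{Lar}. Imposing the $p$-th double root multiplies by $\psi_p(\psi_p-2\ell_p+\lambda)$, where
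\[\psi_p=(n-2p+2)\ell_p+\Lambda_p,\qquad\Lambda_p=-g\lambda+2(\ell'_1+\dots+\ell'_{p-1}).\]
Each $\psi_p$ is even, so integrating over the points $2,\dots,r$ gives an element of $2^{r-1}M'$. This suffices unless $i=0$ and $r$ is a power of $2$, when one more factor $2$ is needed. In that case $n'=n-2r+2$ is divisible by $4$. Hence so is the integral $(n'-1)(n'\lambda+2\Lambda_r)$ over the last point, and the claim follows.

By the claim, $M''$ contributes nothing to $\mathfrak k$. The group $\sH(M')$ is spanned by $1$, which lifts to a relative Witt class mapping to $\HW^1(B\GL_2)=0$. So $\mathfrak k=0$. The claim also shows that the projection $M/2\to M'/2$ induces a ring map $\sB\to\sB'$. This map is injective on the classes $(s,0)$, so the fiber product is unchanged.
\end{proof}

\section{Geometric preliminaries}\label{sec:geometry}
From now on the characteristic is not $2$, $3$ or $5$. We put $G=\GL_2\times\Gm$, with universal bundles $\cE$ and $\delta$, so that $S=\ZZ[\lambda,\lambda_2,\delta]$.

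\subsection{Curves of genus two}
\subsubsection{}
Let $\cB$ be the stack over $BG$ of pairs $t\in\delta$, $q\in\Sym^2\cE(\delta)$ such that $t$ and $\operatorname{disc}q$ do not both vanish. Let $\cA\to\cB$ be the affine bundle of tuples
\[f_i\in\Sym^i\cE(-2\mu)\ \ (i=0,2,4,6),\qquad f'\in-\delta,\qquad f_0\operatorname{disc}q+f't=1.\]
Consider the $\PP(1,1,2,3)$-bundle over $\cA$ whose coordinates $(x_0,x_1)$, $y$ and $w$ span $\cE$, $\mathcal O$ and $\mu$. It contains the curve
\begin{equation}\label{eq:curve}
q=ty,\qquad w^2=f:=f_0y^3+f_2y^2+f_4y+f_6.
\end{equation}
Since $(t,f_0)\neq(0,0)$, this curve avoids the points with non-trivial isotropy. By adjunction its dualizing sheaf is $\mathcal O(1)$, so its Hodge bundle is $\cE$. Let $Z\subset\cA$ be the locus where $f$ has a zero of order at least three on the conic $q=ty$, and put $X=\cA\smallsetminus Z$. We also use the sextic
\[F=f_0q^3+tf_2q^2+t^2f_4q+t^3f_6\in\Sym^6\cE(\delta-2\lambda).\]

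\subsubsection{}\label{sub:N}
The stabilizer in $G$ of $q=x_0x_1$, and also of $F=x_0^3x_1^3$, is $N=\Gm^2\rtimes\ZZ/2$. Thus the divisor $t=0$ in $\cB$ is $BN$. Let $\pi\colon B\Gm^2\to BN$ be the double cover, on which $\cE=\ell\oplus\ell'$ and $\mu=0$, and set $\cE_i=\pi_*(i\ell)$. By \cite[Sections 5--7]{Lar},
\[\CH^*(BN)=S/(2\mu,\delta\mu),\qquad\pi_*c_1(\ell)=-\delta,\qquad c_1(\cE_i)=\mu-i\delta.\]
Also $c_2(\cE_i)=i^2\lambda_2$, because the power map $\cE\to\cE_i$ has degree $i^2$.

Let $\cS$ be the total space of $\delta\oplus\cE_4\oplus\cE_6$ over $BN$, with coordinates $(t,f_4,f_6)$. It maps to $\cA$ by $q=x_0x_1$, $f_0=1$, $f'=f_2=0$. Let $\cS_0=[\mathbb A^2\times\mathbb A^2/N]$ be its divisor $t=0$.

\begin{prop}
The family \eqref{eq:curve} defines a morphism $X\to\Mbar_2$ over $BG$, which induces isomorphisms on the cohomology of all the sheaves in \ref{sub:facts}.
\end{prop}
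\begin{proof}
Where $t\neq0$, the map $F$ makes $\cA$ a vector bundle over the stack of sextics, and the curve is $t^3w^2=F$. Where $t=0$, the curve is a union of two Weierstrass cubics. They meet at $x_0=x_1=0$ in a node with smoothing parameter $t$. Completing the cube on both components makes $\{t=0\}$ a vector bundle over $\cS_0$.

By \cite[Section 3]{Lar}, $\Mbar_2\smallsetminus\Delta_1$ is the stack of sextics without a triple root, and $\Delta_1=[(\mathbb A^2\smallsetminus0)^2/N]$. So the preimage of $\Delta_1$ is the smooth divisor $t=0$, and the morphism is a vector bundle over $\Delta_1$ and over its complement. Localization and homotopy invariance conclude the proof.
\end{proof}

We identify the cohomology of $\Mbar_2$ with that of $X$.

\subsection{The cuspidal locus}
\subsubsection{}\label{sub:Zt}
Remove the point $x_0=x_1=0$ from the conic $q=ty$. What remains is a smooth relative curve $\mathcal Q\to\cB$ inside the total space of $2\ell$ over $\PP(\cE)$, with tangent bundle $2\ell-\mu$. The function $f$ and its first two derivatives along $\mathcal Q$ are sections of
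\[6\ell-2\mu,\qquad4\ell-\mu,\qquad2\ell,\]
each defined where the previous ones vanish. Let $\Sigma\supset\tZ$ be the loci where two and three of them vanish. They are proper over $\cA$, because the removed point never satisfies both $q=ty$ and $f=0$. They are affine bundles over $\mathcal Q$, because $f_2,f_4,f_6$ produce arbitrary $2$-jets. Their normal classes $8\ell-2\mu$ and $10\ell-2\mu$ are even.

Split $\cE$ and write $q=q_0x_0^2+q_1x_0x_1+q_2x_1^2$, with the marked point at $x_1=0$. Then $\mathcal Q$ is given by $q_0=ty$ and $(t,q_1)\neq0$. So $\tZ$ has the cohomology of $(\delta\oplus\mu)\smallsetminus0$ over $B\Gm^3$. In particular
\begin{equation}\label{eq:Zt}
\CH^*(\tZ)=\ZZ[\ell,\ell',\delta]/(\delta\mu),\qquad\HW(\tZ)=W\cdot1\oplus W\cdot[t=0],
\end{equation}
the last class having degree $(1,\lambda)$.

\subsubsection{}\label{sub:MV}
Let $Z_2\subset Z$ be the closed locus where $f$ vanishes on the conic, or its divisor has the form $3p+3p'$. Let $\tZ_2\subset\tZ$ be its preimage. Where $t\neq0$ we have $Z_2=F^{-1}(C)$, where $C$ is the cone of multiples of cubes of quadratic forms.

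Near $t=0$, Weierstrass preparation splits the divisor of $f$ \'etale locally into two cubics in $y$. Together with $t$, their coefficients after completing the cube give a smooth map to $\mathbb A^1\times\mathbb A^2\times\mathbb A^2$. Under this map $Z$ is the locus where one of the last two components vanishes, $\tZ$ is its normalization, and $Z_2$ is the locus where both vanish. Thus $Z_2$ and $\tZ_2$ are smooth along $t=0$ and transverse to it. Their divisors $t=0$ are vector bundles over $BN$ and $B\Gm^2$.

For $Z'$ proper over $\cA$, let $H^n_{Z'}$ be the homology of its Rost-Schmid complex, indexed so that push-forward to $\cA$ preserves degrees and twists. Outside $Z_2$ the sextic has a unique root of multiplicity $3$, $4$ or $5$, which is rational by our assumption on the characteristic. So there $\tZ\to Z$ is bijective with trivial residue extensions. For all our coefficients we get an exact sequence
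\begin{equation}\label{eq:MV}
\cdots\to H^n_{\tZ_2}\to H^n_{\tZ}\oplus H^n_{Z_2}\to H^n_Z\to H^{n+1}_{\tZ_2}\to\cdots.
\end{equation}
Composing the last map with restriction to $B\Gm^2$ gives
\[\res\colon H^n_Z(\I^i(L))\to H^{n-3}(B\Gm^2,\I^{i-4}(L)),\]
and similarly for $\Km_i$. Up to sign, $\res$ commutes with $\beta_L$ and with multiplication by $\E$. Exactness gives $\pi_*\circ\res=0$.

\subsection{Boundary classes}\label{sub:classes}
Let $\iota_0\colon\Sigma|_X\to X$ be the stack of non-separating nodes, and let $\iota_1$ be the inclusion of $t=0$. Over $X$, the divisor of $f$ maps birationally to the divisor of $F$ in $\PP(\cE)$. So $\Sigma|_X$ pushes forward to $(6\ell+\delta-2\lambda)(4\ell-\mu)$ there. Integrating over $\PP(\cE)$ gives
\begin{equation}\label{eq:iota}
\iota_{0*}1=\delta_0,\qquad\iota_{0*}\ell=\rho.
\end{equation}
On either stack of nodes, let $\nu\in H^0(\I)$ be the trace form of the double cover given by the two branches. On $\Sigma$ this cover is the square root of half the second derivative of $f$. So $\tau\bar\nu=\ell$, and $\nu$ has a residue of rank one along $\tZ$. On $t=0$ the cover is $\pi$, and $\tau\bar\nu=\mu$. There we also have the form $q\in H^0(\I(\delta))$, with $\tau\bar q=\mu$.

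On $\Mbar_{1,1}$ the same construction gives a class whose residue is a unit, and we use it as the generator $\rV$ of \ref{sub:ell}. Let $\xi\colon\Mbar_{1,1}\times\Mbar_{1,1}\to X$ be the gluing map.

\begin{defin}
We let $\rU,\rV_0,\rV_1,\rP_0\in\CHW(X)$ be the classes
\[\rU=\iota_{1*}q,\qquad\rV_0=\iota_{0*}\nu,\qquad\rV_1=\iota_{1*}\nu,\qquad\rP_0=\xi_*(\rV\times1).\]
The last one is placed in twist $\lambda$, using $\xi^*\mu=0$. We denote their Witt classes by $u,v_0,v_1,p_0$.
\end{defin}

\begin{lemma}\label{lem:easy}
These four classes satisfy \textup{(R2)}, and $\E\rV_0$ and $\E\rP_0$ are as in \textup{(R3)}.
\end{lemma}
\begin{proof}
All four come from $H^n(\I^{n+1})$, so Lemma \ref{lem:product} applies. The values of $\tau$ are $\iota_{1*}\mu=\delta\mu$, $\iota_{0*}\ell=\rho$, and $\xi_*(12\ell^2)=12\delta(-\lambda\delta-2\lambda_2)=\delta\rho$. The class $\rV_0+\h(\delta_0)$ is the push-forward of $1$ from the cover of branches. There $\cE$ has the trivial quotient $\ell$, so $\E$ kills this class. Finally,
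\[\E\rP_0=\xi_*(\rV\T_\ell\times\T_{\ell'})=\h(\xi_*(12\ell\lambda_2))=\h(-12\delta^2\lambda_2)=\h(\delta\lambda_2\delta_0).\qedhere\]
\end{proof}

\section{The Witt cohomology of $\Mbar_2$}\label{sec:witt}
We repeatedly use the following observation. Suppose that two forms of rank one differ by $\langle s\rangle$, where $s$ has odd order along a divisor. Then one of them has residue zero, and the other has a residue of rank one.

\subsection{Additive structure}
The first part of the next lemma is the $\GL_2$ version of a computation in \cite{Le1}, \cite{Le2}.

\begin{lemma}\label{lem:A}
We have $\HW(BN)=W[e]\oplus W[e]q\oplus W\nu$ and $\HW(\cA)=W[e]\oplus W[e]u\oplus Wv_1$, with $e\nu=ev_1=0$.
\end{lemma}
\begin{proof}
Over $B\GL_2$, the stack $BN$ is the complement of the conic $\PP(\cE)$ in the plane of lines in $\Sym^2\cE$, with $\delta=\mathcal O(1)$. By \ref{sub:BG}, the cohomology of the plane is free over $W[e]$ on $1$ and on the class $\gamma$ of degree $(2,\mu)$ whose push-forward is $1$. The conic contributes one copy of $W$ in each of the twists $0$ and $\delta$. The forms $\nu$ and $q$ have residues of rank one along it. Hence $\HW(BN)=W[e]\oplus W[e]\gamma\oplus W\nu\oplus Wq$. Since $\nu=\pi_*1$, we have $e\nu=0$.

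Over $\cE\smallsetminus0$, the square of the tautological vector is a section of the plane. Its class is $\gamma$, and it lies in the conic. So $\gamma$ vanishes on $\cE\smallsetminus0$ over $BN$, and $\gamma\in Weq$ by the Gysin sequence. This gives the first formula.

The open part $t\neq0$ of $\cB$ has cohomology $W[e]\oplus W[e]\langle t\rangle$, and the two generators have residues $0$ and $1$. Localization gives the second formula.
\end{proof}

\begin{lemma}\label{lem:C}
There is a Chow-Witt class $[C]$ of degree $(4,0)$ with support in $C$, generically a form of rank one, which is a $W[e]$-basis of the Witt cohomology with support in $C$. Its image in $R$ has Witt class $24e^2$ up to a unit of $W$, and rank
\[\Gamma=9(\mu^2-\lambda^2+4\lambda_2)(\mu^2-4\lambda^2+16\lambda_2).\]
\end{lemma}
\begin{proof}
The blow-up of the vertex of $C$ is the line bundle $\mathcal O(-3)(\delta-2\lambda)$ over the plane of lines in $\Sym^2\cE$. Its normal class $6\mu$ is even, and we let $[C]$ be the push-forward of $1$. By \ref{sub:BG}(1), push-forward from the exceptional plane to the vertex is bijective in Witt homology. The same then holds for the blow-up itself, which proves the first claim.

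The weights of the space of sextics are $w_i=\mu+i(\ell-\ell')$ for $|i|\le3$. The cube map has degree $3$ onto $C$, and its source has weights $w_{-3}/3$, $w_0/3$, $w_3/3$. So the rank is $9w_{-2}w_{-1}w_1w_2=\Gamma$.

Along the orbit $BN$ of $x_0^3x_1^3$, the normal bundle of $C$ is $\cE_4(2\delta)\oplus\cE_6(3\delta)$. So $[C]$ restricts to its Euler class times a form of rank one, and such a form acts on $We^2$ by a unit. Restriction to $\lambda\smallsetminus0$, that is to $B(N\cap\mathrm{SL}_2)$, is injective on $\HW$ in each twist. There the two summands become Levine's bundles $\widetilde O(4)$ and $\widetilde O(6)$. He proves that $e(\widetilde O(2i))=\pm i\,\tilde e$ and $\tilde e^2=4e^2$ \cite[Sections 6--7]{Le1}. The product of their Euler classes is thus $\pm24e^2$.
\end{proof}

\begin{lemma}\label{lem:HZ}
The class $F^*[C]$ on $t\neq0$ extends to a class $[Z_2]\in\HW_{Z_2}$ of degree $(4,0)$, and
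\[\HW_Z=W[e][Z_2]\oplus W[e]u[Z_2]\oplus W\partial v_0\oplus W\partial p_0\oplus W\sigma.\]
Here $\sigma$ has degree $(3,\mu)$ and $\res\sigma$ is a unit of $W$.
\end{lemma}
\begin{proof}
We compute the terms of \eqref{eq:MV}.

\emph{The locus $Z_2$.} Its open part $t\neq0$ contributes $W[e][C]\oplus W[e]\langle t\rangle[C]$. Its divisor $t=0$ contributes $\HW(BN)$, shifted by $(5,\delta)$. The residue of $[C]$ lies in $Wq$, so it has even rank and must be zero. Hence the residue of $\langle t\rangle[C]$ is a form of rank one on $BN$. By Lemma \ref{lem:A},
\[\HW_{Z_2}=W[e][Z_2]\oplus W[e]u[Z_2]\oplus Wv_1[Z_2].\]

\emph{The locus $\tZ_2$.} Where $t\neq0$, the stack $\tZ$ is, up to affine bundles, the space of sextics
\[x_1^3(F_3x_0^3+F_4x_0^2x_1+F_5x_0x_1^2+F_6x_1^3)\]
modulo the torus. The weights of $F_3,\dots,F_6$ are $\lambda$, $2\ell'$, $4\ell'-\lambda$, $6\ell'-2\lambda$. The locus $\tZ_2$ is the cone where the cubic is a multiple of a cube. Its open part $F_3\neq0$ has coordinates $F_3,F_4$ and gives two classes of degrees $(4,\lambda)$ and $(4,0)$, which differ by $\langle F_3\rangle$. The complement is the line $F_3=F_4=F_5=0$, which gives one class of degree $(5,0)$. As $F_3$ has order three along the line, only the class of degree $(4,\lambda)$ survives.

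Taking the twist $\delta$ into account, $t\neq0$ thus gives classes of degrees $(4,\lambda)$ and $(4,\mu)$, which differ by $\langle t\rangle$. The divisor $t=0$ gives classes of degrees $(5,\lambda)$ and $(5,\delta)$. The two classes in twist $\lambda$ cancel. So $\HW_{\tZ_2}$ is free over $W$ on classes of degrees $(4,\mu)$ and $(5,\delta)$.

\emph{Conclusion.} By \eqref{eq:Zt} and \ref{sub:classes}, $\HW_{\tZ}$ is free on two classes of degrees $(2,0)$ and $(3,\lambda)$, which map to $\partial v_0$ and $\partial p_0$. The class of degree $(5,\delta)$ on $\tZ_2$ maps to a generator of $Wv_1[Z_2]$, since $\nu=\pi_*1$. The class of degree $(4,\mu)$ maps to zero for degree reasons, so it is the boundary of a class $\sigma$.
\end{proof}

\begin{prop}\label{prop:wittadd}
There are classes $p_1$ and $c_\phi$, for $\phi\in\Phi$, with $\partial p_1=\sigma$ and $\partial c_\phi=\phi[Z_2]$. Writing $\Phi c$ for the module of the $c_\phi$, we have
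\[\HW(X)=\frac{W[e]}{(24e^2)}\{1,u\}\ \oplus\ \Phi[e]\{c,uc\}\ \oplus\ W\{v_0,v_1,p_0,p_1\}.\]
The class $e$ kills the last summand and acts injectively in codimension $\geq4$.
\end{prop}
\begin{proof}
Consider $\HW_Z\to\HW(\cA)$. It sends $[Z_2]$ to $24e^2$ times a unit, by Lemma \ref{lem:C}. It kills $\sigma$, since $\HW^3(\cA,\mu)=0$. As $W$ has no odd torsion, the annihilator of $24$ is $\Phi$. The decomposition now follows from localization. We have $ev_0=ev_1=ep_0=0$ by Lemmas \ref{lem:easy} and \ref{lem:A}, and $ep_1\in\HW^4(X,\delta)=0$.
\end{proof}

\subsection{Products in low degrees}
\begin{prop}\label{prop:wittmult}
After scaling $\rP_0$ and $p_1$ by units, we have $v_0p_0=v_1p_1=24eu$. All other products of two of the classes $u,v_0,v_1,p_0,p_1$ are zero.
\end{prop}
\begin{proof}
By Proposition \ref{prop:wittadd}, only $up_0$, $v_0p_0$ and $v_1p_1$ can be non-zero. By the Gysin sequence, $\HW(\Mbar_{1,1}\times\Mbar_{1,1})$ has basis $1$, $v\times1$, $1\times v$, $v\times v$. We have $\xi^*u=0$, because $u$ extends over $\cS_0$, whose double cover has the cohomology of $B\Gm^2$. Both coefficients of $\xi^*v_0$ are units, as they are its residues along the two branches of $Z$. The coefficient of $v\times v$ in $\xi^*p_1$ is a unit, as $\res\sigma$ is. By the projection formula, $up_0=0$, while $v_0p_0$ and $v_1p_1$ are unit multiples of $o=\xi_*(v\times v)$.

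It remains to show that $o=\pm24eu$. Since $eo=0$, we have $o\in24W\!eu$. In positive characteristic $24=0$ in $W$, and we are done. Otherwise we may assume $k=\mathbb Q$. The torsion of $\W(\mathbb Q)$ is killed by $4$, so $o=24n\,eu$ with $n\in\ZZ$.

We find $n$ with the real cycle class map. It is compatible with products, Euler classes and push-forwards along closed immersions \cite{HWXZ}, and it passes to quotient stacks through approximations \cite{MMW}. The canonical class of $\Mbar_2$ is $\lambda$ modulo $2$. So we can integrate classes of degree $(3,\lambda)$ over the compact orbifold $\Mbar_2(\mathbb R)$.

The class $o$ is the push-forward of a form of rank one from a rational point. On the residual gerbe of that point it is, up to a form of rank one, the trace form of the universal torsor. Its signature is plus or minus the order of the automorphism group at the trivial torsor, and zero at the other real torsors. So $\int o=\pm1$.

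The orbifold $\Delta_1(\mathbb R)$ has two components. On the pairs of real elliptic curves, $q$ is hyperbolic. The pairs of conjugate curves form $[\Mbar_{1,1}(\mathbb C)/(\ZZ/2)]$. There $q$ is definite, and $\cE$ is the complex Hodge line bundle, of degree $1/24$. Hence $\int eu=\pm2\cdot\frac12\cdot\frac1{24}$, and $n=\pm1$.
\end{proof}

Units of $W$ lift to elements of rank one in $\GW(k)$, so this scaling does not affect Lemma \ref{lem:easy}.

\section{The Chow-Witt ring of $\Mbar_2$}\label{sec:ring}
We now apply Theorem \ref{thm:structure} to $j\colon X\to BG$.

\subsection{The module of relations}
\subsubsection{}\label{sub:a}
Let $M_\cB$ be the module of relations of $\cB\to BG$. It is the Chow group of the locus $t=\operatorname{disc}q=0$. Marking a double root of $q$ gives an envelope of this locus. The envelope is cut out over $\PP(\cE)$ by sections of $\delta$, $2\ell+\delta$ and $\mu$, and its normal class is $\delta$ modulo $2$. So $M_\cB$ is generated by the push-forwards $a,a'$ of $1,-\ell'$, and
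\[da=2\delta\mu,\qquad da'=\delta^2\mu.\]
The divisor $q=0$, of class $2\ell'+\delta$, is contracted. This gives $\delta a=2a'$, so $d$ is injective on $M_\cB$. Modulo $2$ we find
\[\Sq a=\delta a=0,\qquad\Sq a'=\mu a'+\lambda_2a.\]
The triple $(BG,\cA,X)$ gives an exact sequence
\begin{equation}\label{eq:triple}
0\to M_\cB\to M\to\CH_Z\to0.
\end{equation}

\subsubsection{}
By \eqref{eq:iota}, $\tau$ sends $\iota_{0*}\bar\nu$ and $\iota_{0*}(\ell'\bar\nu)$ to $\rho$ and $\lambda_2\delta_0$. By Lemma \ref{lem:tau}, their boundaries lift to $b,b'\in M$ with
\[db=2\rho,\qquad db'=2\lambda_2\delta_0.\]
Their images in $\Ch_Z$ are $[\tZ]$ and $\ell'[\tZ]$. Since $\Sq\bar\nu=0$ and the normal class of $\Sigma$ is even,
\[\Sq b=0,\qquad\Sq b'=\lambda b'+\lambda_2b.\]

There is a fifth generator. It is not needed to generate $\mathfrak a$, and it is responsible for $\mathfrak k$.

\begin{lemma}\label{lem:z}
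There is a relative Chow-Witt class $\tilde z$ of degree $(4,0)$ with image $\h_0(\kappa)+12(1-\langle-1\rangle)\E^2$ in $R$, whose rank $z\in M$ maps to $[Z_2]\in\Ch_Z$. In particular $dz=2\kappa$, $\Sq z=0$, and \textup{(R4)} holds.
\end{lemma}
\begin{proof}
We have $F^{-1}(C)=Z_2\cup\{t=0\}$. So on $\cA\smallsetminus Z_2$ we have $F^*[C]=\iota_{1*}\gamma$, for a class $\gamma$ that can be computed after restriction to $\cS$. There $F=q^3+t^2f_4q+t^3f_6$ lies in a transverse slice to $C$ at $q^3$. Near $t=0$, and up to a form of rank one, $F^*[C]$ is therefore the product of localized Euler classes
\[e(\cE_4(2\delta),t^2f_4)\cdot e(\cE_6(3\delta),t^3f_6).\]

Let $\mathcal F$ be a bundle of rank two with a section $s$. The classes $e(\mathcal F(i\delta),t^is)$ and $e(\mathcal F,s)$ agree where $t\neq0$, so they differ by a class $\iota_{1*}\gamma_i(\mathcal F)$. In the universal case $\gamma_i$ is an element of $R$ of codimension one. It is thus determined by its rank $ic_1(\mathcal F)+i^2\delta$. This gives
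\[\gamma_2=\h(c_1+2\delta),\qquad\gamma_3=\T_{c_1+\delta}+\h(c_1+4\delta).\]
Outside $Z_2$ the sections $f_4$ and $f_6$ have no common zero. Hence
\[\gamma=\gamma_2(\cE_4)\,e(\cE_6(3\delta))+e(\cE_4)\,\gamma_3(\cE_6).\]

By \ref{sub:N}, the first term is $\h((\mu-2\delta)(36\lambda_2-9\delta^2))=\h(18\delta^3-72\delta\lambda_2)$. For the second, pull back the Thom class along the squaring map $\cE_2\to\cE_4$. This gives $e(\cE_4)=\epsilon\,e(\cE_2)$, with $\epsilon\in\CHW^0(BN)$ of rank $4$. By Lemma \ref{lem:product} applied to $\epsilon-\h(2)$, we have $\epsilon\gamma_3=\h(2\rk\gamma_3+s_0)$ with $2s_0=0$. Now $\rk\gamma_3=\mu-9\delta$ and $c_2(\cE_2)=4\lambda_2$, so the second term is $\h(-72\delta\lambda_2)$. Forms of rank one act trivially on hyperbolic classes. We conclude that
\[[C]-\h_0(18\delta^4-144\delta^2\lambda_2)\in R\]
vanishes on $\cA\smallsetminus Z_2$.

Lift this element to a class $\tilde z_0$ of the pair $(BG,\cA\smallsetminus Z_2)$. Its rank $z_0$ maps to a multiple of $[Z_2]$, and setting $\delta=0$ shows that the multiple is $1$. Scaling by an element of rank one, we may assume that the image of $\tilde z_0$ in $W[e]$ is $24e^2$. Expanding both sides shows that
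\begin{gather*}
dz_0=\Gamma-36\delta^4+288\delta^2\lambda_2=dm_0,\quad\text{where}\\
m_0=(216\lambda_2-27\lambda^2)a+(63\lambda-27\delta)a'-12\lambda_2b+(9\lambda-3\delta)b'.
\end{gather*}
The element $m_1=m_0-\mu b'-\lambda_2a$ reduces to $\Sq(a'+\lambda a)$, so it is exact and maps to zero in $\Ch_Z$. By \ref{sub:rank} we can change $\tilde z_0$ into a class $\tilde z$ of rank $z=z_0-m_1$ with the same Witt class. Finally $dz=d(\mu b'+\lambda_2a)=2\kappa$.
\end{proof}

\begin{prop}\label{prop:M}
Put $\bar S=S/2$. There is a decomposition, stable under $\Sq$,
\[M/2=\frac{\bar Sa\oplus\bar Sa'}{(\delta a)}\ \oplus\ \frac{\bar S}{(\delta\mu)}\{b,b'\}\ \oplus\ \frac{\bar S}{(\delta)}\,z.\]
The group $\sH(M)$ has the following basis, where $i\geq0$.
\[\begin{array}{ccccccc}
\toprule
\text{class}&\lambda_2^ia&a&b&\delta b&\lambda_2^iz&\lambda_2^iz\\
\midrule
\text{degree}&(2+2i,i\lambda)&(2,\delta)&(2,0)&(3,\lambda)&(4+2i,i\lambda)&(4+2i,i\lambda+\delta)\\
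\bottomrule
\end{array}\]
\end{prop}
\begin{proof}
We first compute $\Ch_Z$. In the stratification of $\tZ_2$ used in Lemma \ref{lem:HZ}, the divisor $t=0$ has class $\delta[\tZ_2]$. Where $t\neq0$, three times the line has class $\lambda[\tZ_2]$. So $[\tZ_2]$ generates $\Ch_{\tZ_2}$ over $\Ch^*(\tZ)$. Its class in $\CH^*(\tZ)$ is $6\ell'(4\ell'-\lambda)$ modulo $\delta$, by the relation with the line. It is $24\ell'^2$ modulo $\mu$, by restriction to $t=0$. So it equals $6\ell'(4\ell'-\mu)$, which is even. By \eqref{eq:MV},
\[\Ch_Z=\Ch^*(\tZ)\oplus\operatorname{coker}(\Ch_{\tZ_2}\to\Ch_{Z_2}).\]
Over the multiples of sixth powers, $\tZ_2\to Z_2$ is an envelope, so we may compute the cokernel on the complement. This complement maps by $(F,t)$ to the line bundle $\delta$ over $BN$, and is a vector bundle over both $t=0$ and $t\neq0$. So its Chow ring is that of $BN$, and its double cover is induced by $\pi$. By \ref{sub:N} the cokernel is $(\bar S/\delta)[Z_2]$.

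Let $\mathfrak b=(4,2\delta^2\mu)$. By \eqref{eq:larson}, $\mathfrak b$ contains $2\mathfrak a$. If $m\in M_\cB$ and $dm\in\mathfrak b$, then $dm\in(4\delta\mu,2\delta^2\mu)$, so $m\in2M_\cB$. With \eqref{eq:triple}, this shows that $M_\cB/2\to M/2$ is injective, and that
\begin{equation}\label{eq:test}
\text{if $m\in M$ vanishes in $\Ch_Z$ and $dm\in\mathfrak b$, then $m\in2M$.}
\end{equation}
By \eqref{eq:test}, the elements $\delta\mu b$, $\delta\mu b'$ and $\delta z$ vanish modulo $2$. This gives the decomposition.

The submodule $\bar Sa$ has cohomology spanned by the $\lambda_2^ia$ in the twists $i\lambda$ and $i\lambda+\delta$, and likewise for $\bar Sz$. The quotient $\bar Sa'$ has cohomology spanned by the $\lambda_2^ia'$ in twist $i\lambda+\mu$, and these classes hit $\lambda_2^{i+1}a$ in twist $(i+1)\lambda+\delta$. The middle summand is $\FF[\ell,\ell',\delta]/(\delta\mu)$. The polynomial ring has cohomology $\FF\cdot1$. The ideal has cohomology $\FF\cdot\delta\mu$ in twist $\lambda$, and $\delta\mu=\Sq_\lambda\delta$. This gives $b$ and $\delta b$.
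\end{proof}

\subsection{The kernel}
\begin{lemma}\label{lem:kerd}
The class in $\sH(M)$ of an $L$-closed element $m\in\ker d$ involves none of the $\lambda_2^iz$.
\end{lemma}
\begin{proof}
Put $\zeta=z-\mu b'-\lambda_2a\in\ker d$. By Proposition \ref{prop:M}, $m=s\zeta+m_1+2m_2$, where $m_1$ is a combination of $a,a',b,b'$. By \eqref{eq:larson}, $dm_2$ is the image of such a combination. So modulo $2M$ we may assume that $m_2=0$ and $dm_1=0$.

Let $s_1,s_2$ be the coefficients of $b,b'$ in $m_1$. Setting $\delta=0$ gives $24(\lambda^2-2\lambda_2)s_1+20\lambda\lambda_2s_2=0$. So, modulo $\delta$, the coefficient $s_1$ is divisible by $\lambda\lambda_2$ and $s_2$ is even.

Now work in $M/(2,\delta,a,a')$, which is free over $\FF[\lambda,\lambda_2]$ on $b,b',\zeta$. There $\Sq\zeta=\lambda\lambda_2b$, so $m=s\zeta+s'\Sq\zeta$ for some $s'$. The coefficient of $b$ in $\Sq_Lm=0$ gives $s=\Sq_Ls'$. So the $z$-component of $m$ is exact.
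\end{proof}

\begin{prop}\label{prop:kernel}
The ideal $\mathfrak k$ is spanned over $\FF$ by the classes $\E^i\h_\delta(\kappa)$ and $\E^i\h_0(\kappa)$, for $i\geq0$. The former are never zero. Each of the latter is zero if and only if $8=0$ in $W$, that is, if and only if $-1$ is a sum of four squares in $k$. In particular, $\mathfrak k$ vanishes in codimension $\leq3$, and $\E$ acts injectively on it.
\end{prop}
\begin{proof}
By Theorem \ref{thm:structure}, $\mathfrak k$ is spanned by the $j^*[dm]_L$, for $m$ in the basis of Proposition \ref{prop:M}. The first four columns give zero, by (R2) with $L=0$ for $\rU,\rV_1,\rV_0,\rP_0$. The last two give the classes in the statement.

By Theorem \ref{thm:structure}(3) and Lemma \ref{lem:kerd}, such a class vanishes exactly when $\lambda_2^iz$ occurs in some $\rk\partial\omega$. By Proposition \ref{prop:wittadd}, we have $\HW^{3+2i}(X,i\lambda+\delta)=0$ and $\HW^{3+2i}(X,i\lambda)=e^i\Phi c$. Since $\HW^3(\cA,0)=0$ and $W[e]\to\HW(\cA)$ is injective, relative Witt classes of degree $(4,0)$ are detected in $\HW_Z$. There $\tilde z$ is a multiple of $[Z_2]$ by a form $\psi$ of odd rank. So $\psi\,\partial c_\phi=\phi\tilde z$, and
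\begin{equation}\label{eq:rkc}
\rk\partial c_\phi=\rk(\phi)z.
\end{equation}
Forms of odd rank are not zero divisors in $W$. Hence $\Phi$ contains one if and only if $8=0$.
\end{proof}

\subsection{Multiplicative structure}
\subsubsection{}
We define the remaining generators. Lift $p_1$ to $\CHW(X)$, and let $(s,m)$ be the image of the lift under $\theta$. As $\sH(M)$ vanishes in degree $(3,\mu)$, we may take $m=0$. Then $s$ is closed, hence exact, because $\sH(S)$ vanishes in twist $\mu$. Subtracting $j^*[s]_\mu$ gives a lift $\rP_1$ of $p_1$ with $\theta(\rP_1)=0$.

In the same way, \eqref{eq:second} and \eqref{eq:rkc} give a lift $\rC_\phi$ of $c_\phi$ with $\theta(\rC_\phi)=(0,\rk(\phi)z)$. These lifts are unique by Proposition \ref{prop:kernel}, so (R6) holds. They satisfy (R2) by Theorem \ref{thm:structure}(4).

The next product is detected neither by $\theta$ nor by Witt cohomology.

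\begin{lemma}\label{lem:EP1}
We have $\E\rP_1=\h_\delta(\kappa)$.
\end{lemma}
\begin{proof}
The product lies in $\mathfrak k$ and has degree $(4,\delta)$, so it suffices to show that it is not zero. By Theorem \ref{thm:structure}(4), $\rP_1$ lifts to $\alpha\in H^2(X,\I^3(\mu))$ with $\partial\bar\alpha=0$. So the boundary of $\alpha$ along $Z$ lifts to $\sigma'\in H^3_Z(\I^4(\mu))$. By Lemma \ref{lem:HZ}, $\res\sigma'$ is a unit of $W$.

Suppose that $\E\rP_1=0$. Then $\E\alpha=\beta_\delta(\bar y)$ for some $y\in H^3(X,\KM_4)$. The element $\partial y\in\ker d$ is $\delta$-closed, because $\partial\bar\alpha=0$. By Proposition \ref{prop:M} and Lemma \ref{lem:kerd} it is $\delta$-exact, so $\beta_\delta(\partial\bar y)=0$. Hence $\E\sigma'$ maps to zero in $H^5_Z(\I^5(\delta))$, and $\E\sigma'=\beta_\delta(y')$ with $y'\in H^4_Z(\Km_5)$.

The class $s=\res y'\in\Ch^1(B\Gm^2)$ then satisfies $\Sq_\delta s=\ell\ell'$ and $\pi_*s=0$. The second equation forces $s\in\{0,\ell+\ell'\}$. Both elements are $\delta$-closed, which contradicts the first.
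\end{proof}

\begin{proof}[Proof of Theorem B]
\emph{The relations hold.} Relation (R1) follows from \eqref{eq:larson}. It remains to prove (R5) and the formula for $\E\rV_1$.

The class $\rV_1$ extends to $\cA$ and has $\tau=\delta\mu$. So $\theta(\rV_1)=(0,a)$, by Lemma \ref{lem:tau} and \eqref{eq:test}. Therefore
\[\theta(\E\rV_1)=(0,\lambda_2a)=(0,\Sq_\mu a')=(\delta^2\mu,0)=\theta(\T_\delta^2\T_\mu).\]
Both classes vanish in $\HW(X)$, and $\mathfrak k$ is zero in codimension three, so they are equal.

The map $\theta$ kills $24\E\rU$ and every product of two generators. So in codimension $\leq3$, relation (R5) follows from Proposition \ref{prop:wittmult}. In codimension $\geq4$, the class $\E$ acts injectively on $\HW(X)$ and on $\mathfrak k$, hence on $\ker\theta$. By (R2) and (R3), $\E$ kills the product of any generator with $\rV_0$, $\rP_0$ or $\rP_1$. Also $\E\rV_1\rC_\phi=\h(\rk(\phi)\delta\mu\kappa)=0$. So these products vanish in codimension $\geq4$. Finally $\rC_\phi\rC_\psi=0$, since $\HW(X)$ and $\mathfrak k$ are both zero in degree $(6,0)$.

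\emph{The relations suffice.} Let $R'$ be the algebra with the stated presentation. It maps onto $\HW(X)$, and its image in $\CHW(X)$ contains $\mathfrak n(X)=j^*\mathfrak n(BG)$. So $R'\to\CHW(X)$ is onto. By \ref{sub:BG} and the relations, $R'$ is spanned by the image of $R$ together with
\[W[\E]\rU+\Phi[\E]\{\rC,\rU\rC\}+W\{\rV_0,\rV_1,\rP_0,\rP_1\}.\]
Multiplying (R4) by $\rU$ gives $24\E^2\rU=0$. By Proposition \ref{prop:wittadd}, an element of the kernel therefore comes from $R$, and its Witt class lies in $24e^2W[e]$. Using (R4), we may assume that it is $[s]_L$. By Theorem \ref{thm:structure}(2), $s=dm$ with $m$ $L$-closed.

We show first that $[dm]_L=0$ in $R'$ if $m$ is $L$-exact. For $m\in2M$ this is (R1). Every monomial of $S$ is the rank of an element of $R$. So by the Leibniz rule it suffices to treat lifts of $\Sq_Lm'$, for all $L$ and $m'\in\{a,a',b,b',z\}$.
\begin{itemize}
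\item For $a$, $b$ and $z$ we get $\T_L$ times $\h_0(\delta\mu)$, $\h_0(\rho)$ and $\h_0(\kappa)$. The first two vanish by (R2). The third vanishes by (R4), as $\langle-1\rangle\T_L=\T_L$.
\item For $a'$ we get $\T_{L+\mu}\T_\delta^2\T_\mu+\h(\lambda_2\delta\mu)$. By (R2) and (R3), both terms equal $\E\rV_1\T_{L+\mu}$, which is $2$-torsion.
\item For $b'$ we get $\T_{L+\lambda}\h(\lambda_2\delta_0)+\h(\lambda_2\rho)$. Both terms equal $\E\rV_0\T_{L+\lambda}$, which is $2$-torsion.
\end{itemize}

We may thus assume that $m$ is a sum of basis elements from Proposition \ref{prop:M}. Those in the first four columns give zero in $R'$ by (R2). By Proposition \ref{prop:kernel}, the only other term that can occur is $\E^i\h_0(\kappa)$, and only if $8=0$ in $W$. In that case $12(1-\langle-1\rangle)=0$, and the term vanishes by (R4).
\end{proof}

\begin{cor}\label{cor:fg}
The $\GW(k)$-algebra $\CHW^*(\Mbar_2,\bullet)$ is finitely generated if and only if the ideal $\Phi$ is. This fails for $k=\mathbb Q$.
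\end{cor}
\begin{proof}
Sufficiency follows from Theorem B. For necessity, $\HW^3(X,0)=\Phi c$ contains no non-zero product of classes of positive codimension, because of the twists. Over $\mathbb Q$, the ideal $\Phi$ contains $\langle1,-p\rangle$ for every prime $p$. But the discriminants in a finitely generated ideal of forms of even rank lie in a finite group.
\end{proof}

\subsection{Geometric interpretation in every genus}
The class $\rU$ has an analogue on every $\Mbar_g$. Let $\iota\colon\mathcal N\to\Mbar_g$ be the stack of nodes of the universal curve. The local equation $x_0x_1=t$ of a node defines a quadratic form $q$ of rank two on $\mathcal N$, with values in the normal bundle of $\iota$. So $\iota_*q$ is a class of degree $(1,0)$. For $g=2$, its part supported on $\Delta_1$ is $\rU$, up to a form of rank one on $\Delta_1$. On a real family, $\iota_*q$ counts with signs the isolated real nodes of the fibers.

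\begin{prop}
Let $k$ have characteristic zero and $g\geq2$. For every line bundle $L$ on $\Mbar_g$ we have
\[\iota_*q\cdot\T_L=\h_L(12\lambda^2-24\lambda_2).\]
\end{prop}
\begin{proof}
The discriminant of $q$ defines the cover of branches. By the residue map, the corresponding $2$-torsion line bundle is the restriction of the dualizing sheaf $\omega$. So $\tau(\iota_*\bar q)=\iota_*c_1(\omega)$. Pappas proved that in characteristic zero the Grothendieck-Riemann-Roch formula holds integrally once its denominators are cleared \cite{Pap}. Applied to the structure sheaf of the universal curve as in \cite[Section 6.2]{Lar}, it gives $\iota_*c_1(\omega)=12\lambda^2-24\lambda_2$. Lemma \ref{lem:product} concludes the proof.
\end{proof}

Thus the relation $\mathrm{VT}=12\mathrm{HT}^2$ of \cite{DM} is the genus one case of a quadratic form of Mumford's relation $\lambda^2=2\lambda_2$.

\begin{thebibliography}{HWXZ}
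\bibitem[AV]{AV} A. Arsie and A. Vistoli, \emph{Stacks of cyclic covers of projective spaces}, Compos. Math. 140 (2004).
\bibitem[AF]{AF} A. Asok and J. Fasel, \emph{Secondary characteristic classes and the Euler class}, Doc. Math., Extra Volume Merkurjev (2015).
\bibitem[BM]{BM} J. Barge and F. Morel, \emph{Groupe de Chow des cycles orient\'es et classe d'Euler des fibr\'es vectoriels}, C. R. Acad. Sci. Paris 330 (2000).
\bibitem[DM]{DM} A. Di Lorenzo and L. Mantovani, \emph{Equivariant Chow-Witt groups and moduli stacks of elliptic curves}, arXiv:2107.02305.
\bibitem[DV]{DV} A. Di Lorenzo and A. Vistoli, \emph{Polarized twisted conics and moduli of stable curves of genus two}, arXiv:2103.13204.
\bibitem[EF]{EF} D. Edidin and D. Fulghesu, \emph{The integral Chow ring of the stack of hyperelliptic curves of even genus}, Math. Res. Lett. 16 (2009).
\bibitem[EG]{EG} D. Edidin and W. Graham, \emph{Equivariant intersection theory}, with an appendix by A. Vistoli, Invent. Math. 131 (1998).
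\bibitem[Fa1]{Fa1} J. Fasel, \emph{The projective bundle theorem for $\mathbf I^j$-cohomology}, J. K-Theory 11 (2013).
\bibitem[Fa2]{Fa2} J. Fasel, \emph{Lectures on Chow-Witt groups}, Contemp. Math. 745 (2020).
\bibitem[Hen]{Hen} J. Hennig, \emph{A cellular (co)homology computation for $\overline{M_{0,n}}$}, arXiv:2606.21272.
\bibitem[HW]{HW} J. Hornbostel and M. Wendt, \emph{Chow-Witt rings of classifying spaces for symplectic and special linear groups}, J. Topol. 12 (2019).
\bibitem[HWXZ]{HWXZ} J. Hornbostel, M. Wendt, H. Xie and M. Zibrowius, \emph{The real cycle class map}, Ann. K-Theory 6 (2021).
\bibitem[Lar]{Lar} E. Larson, \emph{The integral Chow ring of $\overline M_2$}, Algebr. Geom. 8 (2021), arXiv:1904.08081.
\bibitem[Le1]{Le1} M. Levine, \emph{Motivic Euler characteristics and Witt-valued characteristic classes}, Nagoya Math. J. 236 (2019).
\bibitem[Le2]{Le2} M. Levine, \emph{Atiyah-Bott localization in equivariant Witt cohomology}, arXiv:2203.13882.
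\bibitem[LP]{LP} H. Liu and K. Peng, \emph{Cellular $\mathbb A^1$-homology of wonderful models of subspace arrangements}, arXiv:2607.29097.
\bibitem[MMW]{MMW} L. Mantovani, \'A. K. Matszangosz and M. Wendt, \emph{Equivariant real cycle class map and Witt-sheaf cohomology of classifying spaces}, arXiv:2602.20367.
\bibitem[Mor]{Mor} F. Morel, \emph{Sur les puissances de l'id\'eal fondamental de l'anneau de Witt}, Comment. Math. Helv. 79 (2004).
\bibitem[Pap]{Pap} G. Pappas, \emph{Integral Grothendieck-Riemann-Roch theorem}, Invent. Math. 170 (2007).
\bibitem[Tot]{Tot} B. Totaro, \emph{Non-injectivity of the map from the Witt group of a variety to the Witt group of its function field}, J. Inst. Math. Jussieu 2 (2003).
\bibitem[Wen]{Wen} M. Wendt, \emph{Chow-Witt rings of Grassmannians}, arXiv:1805.06142.
\bibitem[Yan]{Yan} N. Yang, \emph{The equivariant Milnor-Witt motive of $\Mbar_{1,2}$}, arXiv:2605.11576.
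\end{thebibliography}
\end{document}
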